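\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\half}{\tfrac12}

\title{A direct proof that moduli spaces\\ for quilted surfaces are Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a compact oriented surface with marked points on its boundary. Li-Bland and \v Severa showed that the framed moduli space of flat bundles over $\Sigma$ has a quasi-Poisson structure given by intersections of paths. They deduced that the moduli space for a quilted surface is Poisson, and computed its bracket on spin networks.

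We give a simpler proof of these results, with no fusion and no induction. The intersection formula is taken as the definition. It is well defined because a conserved current on the universal cover has a potential, and its Jacobiator is a sum over triples of half-edges at a marked point, each contributing one copy of the Cartan trivector.

\medskip\noindent 2020 Mathematics Subject Classification: 53D30, 53D17.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with an invariant metric on its Lie algebra, and let $\Sigma$ be a compact oriented surface. Flat $G$-bundles over $\Sigma$ have a Poisson moduli space \cite{AB,FR}, whose bracket Goldman expressed through crossings of curves \cite{Go}. Framing the bundles over a finite set $V\subset\partial\Sigma$ leads to the manifold
\[
M=\Hom(\Pi_1(\Sigma,V),G),
\]
on which the Jacobi identity holds only up to the action of the Cartan trivector \cite{AKS,AKM}.

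Li-Bland and \v Severa \cite{LS} proved two main results about these spaces.
\begin{itemize}
\item For arbitrary $V$, the manifold $M$ has a canonical quasi-Poisson structure, given by the homotopy intersection form of $\Sigma$ (Theorem~\ref{thm:marked} below).
\item For a \emph{quilted surface}, whose domains have their own structure groups and whose domain walls carry coisotropic reductions, the moduli space is Poisson. The bracket of two spin networks is a sum over their crossings (Theorems~\ref{thm:quilt} and~\ref{thm:constraint}).
\end{itemize}

Their proof assembles $\Sigma$ from discs. The fusion theorem of \cite{AKM} produces a quasi-Poisson structure. An induction over the gluings, which uses the homotopy invariance of Turaev's form \cite{Tu}, shows that it is independent of the decomposition. A further argument, on a surface with extra holes, passes from paths to spin networks.

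Massuyeau and Turaev \cite{MT} had treated $GL_n$ with one marked point, and Nie \cite{Nie} independently obtained the intersection formula by splitting the surface. Two later proofs are the closest to ours. \v Severa \cite{Se} defines the bivector intrinsically by twisted homology, but still derives the quasi-Poisson identity from fusion of discs. Alekseev, Naef, Pulmann and \v Severa \cite{ANPS} compute the Schouten bracket of the Fock--Rosly bivector, and then check its invariance under a set of moves connecting all skeletons.

We begin instead with the formula for spin networks, which is the last step of \cite{LS}. Only two things then need proof.
\begin{enumerate}
\item \emph{The formula defines a bivector} (Lemma~\ref{lem:potential}). The derivative of one network is a conserved current, and the sum over intersections along an edge of the other network is a difference of potentials.
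\item \emph{The bivector is quasi-Poisson} (Proposition~\ref{prop:jacobi}). The Jacobiator is a sum of commutators of operators attached to intersection points. These commute unless all three networks meet, which happens only at marked points. There the coefficient is fixed by an identity among three signs.
\end{enumerate}
Fusion and the moment map are read off from the formula afterwards. On a domain wall, coisotropy says that the boundary terms of the formula add up to zero. The argument needs no Schouten calculus and no comparison of skeletons or of homotopic curve configurations. Its topological inputs are general position and the fact that $\Sigma$ is a thickened graph.

The statements and formulas below are due to \cite{LS}, and several ideas in the proof have predecessors. Cancelling pairs of crossings is Goldman's proof of the Jacobi identity for loops \cite{Go}; see \cite{AMR,RS} for brackets of chord diagrams and graphs, and \cite{Yu} for arcs. Lemma~\ref{lem:potential} is an explicit form of the homological invariance used in \cite{Se}, and its tangent vector is modelled on Goldman's twist flows. Related sign identities underlie Labourie's swapping algebra \cite{La}. Turaev \cite{Tu2} localizes a Jacobiator of loops at ``gates'', and Gekhtman and Rogozinnikov \cite{GR} check a double quasi-Poisson identity on triples of paths at a marked point. Our contribution is the single computation, valid for every group and for all smooth functions, which replaces the construction by fusion.

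\section{Quasi-Poisson manifolds}

Let $G$ be a (second countable) Lie group and let $s=\sum s^{ij}e_i\otimes e_j\in S^2\g$ be $\Ad$-invariant, possibly degenerate. Write $s^\sharp\alpha=s(\alpha,\cdot)$. By invariance, the trilinear form
\[
\phi(\alpha,\beta,\gamma)=\tfrac14\,\alpha\bigl([s^\sharp\beta,s^\sharp\gamma]\bigr)\qquad(\alpha,\beta,\gamma\in\g^*)
\]
is alternating. On a product of groups we use the direct sum of the tensors $s$. For a $G$-manifold, $\rho(\xi)$ denotes the vector field generating the action of $\exp(-t\xi)$, and $\rho^*$ is the transpose of $\rho$.

\begin{defn}[\cite{AKS,AKM}]
A $G$-invariant bivector field $\pi$ is \emph{quasi-Poisson} if $\half[\pi,\pi]=\rho(\phi)$, that is, if the bracket $\{f,f'\}=\pi(df,df')$ satisfies
\begin{equation}\label{eq:qP}
\{f_1,\{f_2,f_3\}\}+c.p.=\phi(\rho^*df_1,\rho^*df_2,\rho^*df_3).
\end{equation}
The \emph{fusion} of two commuting $G$-actions $\rho_1,\rho_2$ replaces them by the diagonal action and adds to the bracket the term
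\begin{equation}\label{eq:fusion}
-\half s(\rho_1^*df,\rho_2^*df')+\half s(\rho_2^*df,\rho_1^*df').
\end{equation}
\end{defn}

A Lie subgroup $C\subseteq G$ is \emph{coisotropic} if $s^\sharp\ann(\mf c)\subseteq\mf c$. In that case $\phi$ vanishes on $\ann(\mf c)$, since $\mf c$ is a subalgebra. Call a covector $\alpha$ \emph{basic} if $\rho^*\alpha\in\ann(\mf c)$. Call an action \emph{regular} if its orbit space is a manifold onto which the projection is a submersion. We need the following elementary form of reduction (cf.\ \cite{AKS,LS}).

\begin{lem}\label{lem:red}
Let $(M,\pi)$ be a quasi-Poisson $G$-manifold, and let $C\subseteq G$ be a Lie subgroup such that $\phi$ vanishes on $\ann(\mf c)$.
\begin{enumerate}
\item $C^\infty(M)^C$ is a Poisson algebra.
\item Let $N\to M$ be a $C$-equivariant injective immersion, with $C$ acting regularly on $N$. If $\pi(\cdot,\alpha)$ is tangent to $N$ for all basic covectors $\alpha$ at points of $N$, then $N/C$ is Poisson. Its bracket is computed by extending invariant functions locally from $N$ to $M$.
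\end{enumerate}
\end{lem}

\begin{proof}
Invariant functions have invariant brackets and basic differentials, so the first claim follows from \eqref{eq:qP}.

For the second, let $\tilde f,\tilde f'$ be local extensions of $f,f'\in C^\infty(N)^C$. Their differentials are basic along $N$. As $\pi(\cdot,d\tilde f')$ is tangent to $N$, the function $\{\tilde f,\tilde f'\}|_N$ does not depend on the extension of $f$, and by skew-symmetry not on that of $f'$. It is therefore globally defined and $C$-invariant. Since $\{\tilde f,\tilde f'\}$ is an extension of it, the Jacobiator is the restriction of \eqref{eq:qP} to $N$, which vanishes.
\end{proof}

\section{Quasi-Poisson structures on moduli spaces}

A \emph{marked surface} is a compact oriented surface $\Sigma$ with a finite set $V\subset\partial\Sigma$ meeting each component of $\Sigma$. We allow $(G,s)$ to vary from one component to another, without showing this in the notation. Paths are composed from right to left.

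For a finite set $W\supseteq V$ in $\Sigma$ put
\[
M_W=\Hom(\Pi_1(\Sigma,W),G),\qquad M=M_V .
\]
The group $G^W$ acts by $\hol_a\mapsto g_{y}\hol_a g_{x}^{-1}$ for $a$ a path from $x$ to $y$. Restriction $M_W\to M$ is a principal $G^{W\smallsetminus V}$-bundle. The surface retracts onto a graph with vertex set $W$ (a \emph{skeleton}), whose edges freely generate $\Pi_1(\Sigma,W)$, so $M_W$ is a power of $G$. The forms $\theta_a=\hol_a^*\theta^L$, where $\theta^L$ is the left Maurer--Cartan form, satisfy
\begin{equation}\label{eq:cocycle}
\theta_{ab}=\theta_b+\Ad_{\hol_b}^{-1}\theta_a .
\end{equation}
By freeness, the tangent vectors at a point of $M_W$ correspond exactly to the functions $a\mapsto\theta_a\in\g$ obeying \eqref{eq:cocycle}.

We picture each marked point as the origin of the upper half-plane, so that left and right make sense there. Let $a_v$ be the boundary arc which leaves $v$ to the left and ends at the next marked point $\sigma(v)$; it arrives there from the right. Put $\mu_v=\hol_{a_v}$. To \emph{fuse} the surface at distinct points $v_1,v_2\in V$ carrying the same $(G,s)$, glue a short boundary segment just right of $v_1$ to one just left of $v_2$, identifying $v_1$ with $v_2$. This takes skeletons to skeletons, so it does not change $M$.

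Represent $a,b\in\Pi_1(\Sigma,V)$ by transverse paths $\alpha,\beta$ which touch $\partial\Sigma$ only at their ends. At an intersection $A$, let $\sign(A)$ be the orientation of $(\dot\alpha,\dot\beta)$, and let $\alpha_A,\beta_A$ be the initial parts of the paths up to $A$. Set $\lambda(A)=1$ on the boundary and $\lambda(A)=2$ in the interior. The homotopy intersection form is
\[
(a,b)=\sum_A\lambda(A)\sign(A)\,[\alpha_A^{-1}\beta_A].
\]
We do not assume that it is independent of the representatives; formula \eqref{eq:intersection} will be proved for any choice of them.

\begin{thm}[{\cite[Theorems 2--4]{LS}}]\label{thm:marked}
There is a $G^V$-quasi-Poisson structure $\pi$ on $M$ with the following properties.
\begin{enumerate}
\item For all $a,b\in\Pi_1(\Sigma,V)$,
\begin{equation}\label{eq:intersection}
\pi(\theta_a,\theta_b)=\half\bigl(\Ad_{\hol_{(a,b)}}\otimes1\bigr)s ,
\end{equation}
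where the right side is extended linearly in $(a,b)$.
\item $\pi$ vanishes for a disc with two marked points, is additive under disjoint union, and changes by \eqref{eq:fusion} when the surface is fused. These three rules determine it.
\item The equivariant map $\mu=(\mu_v):M\to G^V$ is a moment map twisted by $\sigma$. That is, for $\alpha\in T^*M$ and $\zeta_v=s^\sharp\rho_v^*\alpha$,
\begin{equation}\label{eq:moment}
d\mu_v\bigl(\pi(\cdot,\alpha)\bigr)=-\half\bigl(\zeta_v^L+\zeta_{\sigma(v)}^R\bigr).
\end{equation}
\end{enumerate}
\end{thm}

The proof occupies the next section.

\section{Spin networks}

\subsection{Spin networks and their contacts}

\begin{defn}
A \emph{graph diagram} is a finite directed graph $\Gamma$ mapped piecewise smoothly to $\Sigma$, such that the preimage of $\partial\Sigma$ consists of vertices lying over $V$. These are the \emph{anchors}, and the other vertices are \emph{inner}. A \emph{spin network} is a diagram together with a function $F\in C^\infty(G^{E_\Gamma})$ invariant under the gauge action of $G$ at each inner vertex.
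\end{defn}

If $W$ contains $V$ and the images of the vertices, then $F$ evaluated on the holonomies of the edges is a $G^{W\smallsetminus V}$-invariant function on $M_W$. It descends to $\ev F\in C^\infty(M)$. Every smooth function on $M$ arises in this way, from a skeleton. The function $\ev F$ is unchanged by a homotopy through diagrams. It is also unchanged by subdividing an edge, if $F(\dots,g,\dots)$ is replaced by $F(\dots,g''g',\dots)$.

For a half-edge $h$ of an edge $e$ and for $\xi\in\g$, let $\xi_h$ be the vector field on the $e$-th factor of $G^{E_\Gamma}$ given by $\xi^L$ if $h$ is the initial half of $e$, and by $-\xi^R$ if it is the final half. Subdivision respects these fields, and
\begin{equation}\label{eq:commute}
[\xi_h,\eta_{h'}]=\delta_{hh'}\,[\xi,\eta]_h .
\end{equation}
Define the $\g^*$-valued function $\partial_hF$ by $\xi\mapsto\xi_hF$. Summing over the half-edges at a vertex gives the gauge action, so
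\begin{equation}\label{eq:kirchhoff}
\sum_{h\text{ at }u}\partial_hF=0\quad(u\text{ inner}),\qquad
\sum_{h\text{ at }v}\partial_hF=\rho_v^*\,d(\ev F)\quad(v\in V).
\end{equation}

A family of diagrams is in \emph{general position} if the edges are smoothly immersed and transverse to $\partial\Sigma$, the half-edges at any one point leave in distinct directions, and the only multiple points in the interior are finitely many transverse double points of edges. A small homotopy achieves this. For half-edges $h,h'$ at the same point with independent directions, let $\epsilon(h,h')=\pm1$ be the orientation of these directions, both pointing away from the point. At a marked point the half-edges are linearly ordered by
\[
h<h'\iff h'\text{ lies to the left of }h\iff\epsilon(h,h')=1 .
\]

Let $(\Gamma,F)$ and $(\Gamma',F')$ be in general position, and subdivide both at their mutual crossings.

\begin{defn}
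A \emph{contact} is a pair $(h,h')$ of half-edges of $\Gamma$ and $\Gamma'$ of one of two kinds:
\begin{itemize}
\item the two outgoing half-edges at a crossing, with weight $\kappa(h,h')=\epsilon(h,h')$;
\item two half-edges at the same marked point, with weight $\kappa(h,h')=\half\epsilon(h,h')$.
\end{itemize}
We put
\[
T=\sum_{\text{contacts}}\kappa(h,h')\,s_{hh'},\qquad s_{hh'}=\sum_{i,j}s^{ij}(e_i)_h(e_j)_{h'} .
\]
\end{defn}

Form $\Gamma\cup\Gamma'$ by merging the two new vertices at each crossing. Since $s$ is invariant, $T$ commutes with the gauge action at the inner vertices of this graph and with $G^V$. Hence $T(FF')$ is a spin network on $\Gamma\cup\Gamma'$. We wish to define
\begin{equation}\label{eq:bracket}
\{\ev F,\ev F'\}=\ev T(FF')=\ev\sum_{\text{contacts}}\kappa(h,h')\,s(\partial_hF,\partial_{h'}F').
\end{equation}

\subsection{The bracket is well defined}

\begin{lem}\label{lem:potential}
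Fix $m\in M$ and a spin network $(\Gamma',F')$ in general position. There is a vector $Y\in T_mM$ such that
\[
\bigl(\ev T(FF')\bigr)(m)=Y(\ev F)
\]
for every $(\Gamma,F)$ in general position with $(\Gamma',F')$.
\end{lem}

\begin{proof}
Let $P$ be the framed flat bundle given by $m$. Since $F'$ is gauge invariant, $J_{h'}=s^\sharp\partial_{h'}F'$ is a well-defined element of the adjoint bundle of $P$ at the vertex of $h'$. The identity $\xi^L=(\Ad_g\xi)^R$ at $g\in G$ shows that the two ends of an edge give opposite elements after parallel transport.

Pass to the universal cover of each component and trivialize $P$ there by a flat section. Each lifted edge of $\Gamma'$ now carries a constant vector $J\in\g$, the value at its initial half-edge. By \eqref{eq:kirchhoff}, this current is conserved at the inner vertices.

There is a locally constant $\g$-valued function $U$ on the complement of the lifted diagram which increases by $J$ whenever an edge is crossed from its left to its right. Indeed, such a function exists near every point. The jumps around an inner vertex or a double point add up to zero, and at the boundary there is no condition to check. Two local solutions differ by a constant, so they glue on the simply connected cover.

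At a lifted marked point $x$, define $U(x)$ to be the mean of the two boundary values $U_{\rm left}$ and $U_{\rm right}$. The value of $U$ just off $x$ in a direction $h$ is
\[
U(h)=U_{\rm left}+\sum_{h'>h}J_{h'}=U_{\rm right}-\sum_{h'<h}J_{h'} ,
\]
where $h'$ runs over the half-edges of $\Gamma'$ at $x$. Averaging the two expressions gives
\begin{equation}\label{eq:mean}
U(h)-U(x)=\sum_{h'}\half\,\epsilon(h,h')\,J_{h'} .
\end{equation}

Now lift an edge $e$ of $\Gamma$, before subdivision, to a path from $x$ to $y$ with end half-edges $h$ and $\bar h$. Like the current, the derivative of $F$ is constant along it. It equals a covector $p_e$ at $h$ and at every outgoing half-edge created by subdivision, and it equals $-p_e$ at $\bar h$. By \eqref{eq:mean}, the contacts on $e$ contribute to \eqref{eq:bracket} the value of $p_e$ on
\[
\bigl(U(h)-U(x)\bigr)+(\text{jumps of $U$ along }e)-\bigl(U(\bar h)-U(y)\bigr)=U(y)-U(x).
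\]
Here the first or the last term on the left is zero if that end of $e$ is an inner vertex.

Let $W$ consist of $V$ and the vertices of $\Gamma$, and choose frames at the inner ones. For $a\in\Pi_1(\Sigma,W)$ with a lift from $x$ to $y$, let $\Phi(a)$ be $U(y)-U(x)$, read in the frame at the source of $a$. The lift does not matter, because deck transformations preserve the current and so change $U$ by a flat section. Differences of $U$ add under concatenation. Thus $\Phi$ obeys \eqref{eq:cocycle} and is a tangent vector to $M_W$.

The total contribution $\sum_ep_e(\Phi(e))$ is the derivative of $F$ along $\Phi$. It therefore equals $Y(\ev F)$, where $Y$ is the restriction of $\Phi$ to $\Pi_1(\Sigma,V)$. This restriction does not involve $\Gamma$.
\end{proof}

The right side of \eqref{eq:bracket} is skew-symmetric in the two networks. By the lemma, we may therefore replace either network by any other with the same evaluation, provided it is in general position with the remaining one. Given two pairs of representatives $(F_0,F_0')$ and $(F_1,F_1')$ of the same two functions, choose a representative $F_2$ of the first function in general position with each of $F_0'$ and $F_1'$. The pairs
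\[
(F_0,F_0'),\quad(F_2,F_0'),\quad(F_2,F_1'),\quad(F_1,F_1')
\]
then all give the same result.

So \eqref{eq:bracket} is a well-defined, skew-symmetric, $G^V$-invariant bracket on $C^\infty(M)$. By the lemma it is a derivation in each argument. Let $\pi$ be its bivector field.

\subsection{The Jacobiator}

\begin{prop}\label{prop:jacobi}
The bivector field $\pi$ is quasi-Poisson.
\end{prop}

\begin{proof}
Represent $f_1,f_2,f_3$ by networks $(\Gamma_i,F_i)$ in general position, subdivided at all their mutual crossings. Put $F=F_1F_2F_3$, and let $T_{ij}=-T_{ji}$ be the operator of the pair $(\Gamma_i,\Gamma_j)$. A contact of $\Gamma_1$ with $\Gamma_2\cup\Gamma_3$ is a contact with $\Gamma_2$ or with $\Gamma_3$. Hence $\{f_1,\{f_2,f_3\}\}=\ev\bigl((T_{12}+T_{13})T_{23}F\bigr)$, and
\[
\{f_1,\{f_2,f_3\}\}+c.p.=\ev\bigl(([T_{12},T_{23}]+[T_{23},T_{31}]+[T_{31},T_{12}])F\bigr).
\]

By \eqref{eq:commute}, a term of $T_{12}$ commutes with a term of $T_{23}$ unless they use the same half-edge of $\Gamma_2$. There are no triple points in the interior, so only triples $(h_1,h_2,h_3)$ at a common marked point contribute. For such a triple write $\alpha_i=\partial_{h_i}F_i$ and $\epsilon_{ij}=\epsilon(h_i,h_j)$. Then
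\[
[s_{h_1h_2},s_{h_2h_3}]F=\alpha_2\bigl([s^\sharp\alpha_1,s^\sharp\alpha_3]\bigr)=-4\phi(\alpha_1,\alpha_2,\alpha_3),
\]
which is cyclically symmetric. With the weights included, the triple contributes
\[
-(\epsilon_{12}\epsilon_{23}+\epsilon_{23}\epsilon_{31}+\epsilon_{31}\epsilon_{12})\,\phi(\alpha_1,\alpha_2,\alpha_3).
\]
The half-edges are linearly ordered, so the signs $\epsilon_{12},\epsilon_{23},\epsilon_{31}$ are not all equal. The sum in parentheses is thus $1-1-1=-1$, and the contribution is $\phi(\alpha_1,\alpha_2,\alpha_3)$. Summing over all triples and using \eqref{eq:kirchhoff} gives \eqref{eq:qP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
It remains to read the three properties from \eqref{eq:bracket}.

(1) Take the diagrams to be the single edges $\alpha$ and $\beta$. For a contact at $A$ we have $\theta_a(\xi_h)=\pm\Ad_{\hol_{\alpha_A}}^{-1}\xi$. The minus sign occurs only at the final end, where the direction of $h$ is also opposite to $\dot\alpha$. The same holds for $\beta$, so the contact contributes
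\[
\half\lambda(A)\sign(A)\bigl(\Ad_{\hol_{\alpha_A}}^{-1}\otimes\Ad_{\hol_{\beta_A}}^{-1}\bigr)s .
\]
By invariance of $s$, this is the term of \eqref{eq:intersection} belonging to $A$.

(2) In a disc with two marked points, two parallel arcs joining them meet only at their ends, and the two terms of \eqref{eq:intersection} cancel. Different components have no contacts, which gives additivity. Fusion at $v_1,v_2$ keeps all old contacts and places the half-edges at $v_1$ to the left of those at $v_2$. By \eqref{eq:kirchhoff}, the new contacts add up to \eqref{eq:fusion}. For uniqueness, note that $\Sigma$ is obtained by fusing the bands around the edges of a skeleton, each a disc with two marked points. (A component without edges contributes only a point to $M$.)

(3) Given $\Gamma'$, represent $a_v$ by an edge so close to the boundary that it does not cross $\Gamma'$, starts to the left of all half-edges at $v$, and ends to the right of all those at $\sigma(v)$. Its initial half-edge has weight $-\half$ in every contact and acts by $\xi^L$. Its final half-edge has weight $\half$ and acts by $-\xi^R$. With \eqref{eq:kirchhoff}, this gives \eqref{eq:moment}.
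\end{proof}

\section{Surfaces with domain walls}

Let $(\Sigma,V)$ be a disjoint union of marked surfaces, the \emph{domains}, each with its own group and invariant tensor. Write $(G_v,s_v)$ for those of the domain containing $v$. Let $\hat\Sigma$ be the blow-up in which each $v\in V$ is replaced by the segment of directions at $v$. This segment runs from its right end $v_-$ to its left end $v_+$, and the arc $a_v$ now runs from $v_+$ to $\sigma(v)_-$.

Partition $V$ into sets $\w$ of one or two elements. Identify the segments of the points $v\in\w$ with a single oriented segment, the \emph{domain wall} $\w$. Let $\eta_v=\pm1$ record whether this identification preserves orientation, and put
\[
G_\w=\prod_{v\in\w}G_v,\qquad s_\w=\bigoplus_{v\in\w}\eta_vs_v .
\]
A \emph{quilted surface} is the resulting space together with a subgroup $C_\w\subseteq G_\w$, coisotropic for $s_\w$, for each wall. Let $C=\prod_\w C_\w\subseteq G^V$.

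Consider flat bundles over the domains with a flat reduction from $G_\w$ to $C_\w$ along each wall. Since a wall is contractible, such a reduction is the same as a $C_\w$-orbit of frames at one of its points. The moduli space is therefore $M/C$, and we write $C^\infty(M/C)$ for $C^\infty(M)^C$.

\subsection{The Poisson structure}

In a quilted surface, the anchors of a diagram are the points mapped to the walls. They must be vertices, and the diagram avoids the rest of the boundary. A spin network is a function of the edge holonomies which is gauge invariant at each inner vertex and $C_\w$-invariant at each anchor on $\w$ separately. Cutting along the walls and blowing down turns it into a spin network on $(\Sigma,V)$ with $C$-invariant evaluation.

Two networks are \emph{equivalent} if they are related by a chain of homotopies and push-forwards. A push-forward is taken along a map of graphs over the surface which sends vertices to vertices; it evaluates $F$ on the holonomies of the image paths. Both operations preserve $\ev$. Classes $[\Gamma,F]$ are added and multiplied by adding and multiplying the functions on the disjoint union of the graphs.

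\begin{thm}[{\cite[Section 7 and Theorem 9]{LS}}]\label{thm:quilt}
For any quilted surface the following hold.
\begin{enumerate}
\item $C^\infty(M/C)$ is a Poisson algebra. If the action of $C$ is regular, then $M/C$ is a Poisson manifold.
\item The map $\ev$ is an isomorphism from the algebra of classes of spin networks onto $C^\infty(M/C)$. For transverse diagrams with disjoint sets of vertices, the bracket is
\begin{equation}\label{eq:quiltbracket}
\bigl\{[\Gamma,F],[\Gamma',F']\bigr\}=\sum_{A}\sign(A)\,\bigl[\Gamma\cup_A\Gamma',\ s(\partial_{h}F,\partial_{h'}F')\bigr].
\end{equation}
Here $A$ runs over the crossings, $\Gamma\cup_A\Gamma'$ has a new common vertex at $A$ with outgoing half-edges $h,h'$, and $s$ is the tensor of the domain containing $A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The trivector $\phi$ of each factor $G_v$ is quadratic in $s_v$, so it is unaffected by the sign $\eta_v$. Hence the trivector of $G^V$ vanishes on $\ann(\mf c)$, and Lemma~\ref{lem:red} applies with $N=M$.

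(2) Let $\Gamma_0$ consist of a spine in the interior of each domain, together with an edge from the spine to the midpoint of each adjacent wall, one for each $v\in V$. Its edge holonomies are coordinates on a space $M_W$, so $\ev$ is a bijection from the networks on $\Gamma_0$ to $C^\infty(M)^C$.

Any diagram is homotopic to one which maps to $\Gamma_0$, vertices to vertices. To see this, slide the anchors to the midpoints, lead the adjacent edges along $\Gamma_0$ to the spines, and retract the rest onto the spines. So every class contains a network on $\Gamma_0$, and $\ev$ is bijective on classes. It clearly respects sums and products.

For the bracket, blow down the walls and perturb slightly into general position. The crossings in \eqref{eq:bracket} give \eqref{eq:quiltbracket}. Group the remaining contacts by the anchors $p$ of $\Gamma$ and $p'$ of $\Gamma'$ from which they come, both lying on a wall $\w$. Let $\delta=1$ if $p$ precedes $p'$ along $\w$, and $\delta=-1$ otherwise. On the side $v\in\w$, all these contacts have weight $\half\delta\eta_v$. Their sum is thus
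\[
\half\,\delta\,s_\w(\partial_pF,\partial_{p'}F'),
\]
where $\partial_pF\in\g_\w^*$ is the derivative of $F$ along the gauge action at $p$. Both arguments lie in $\ann(\mf c_\w)$, so the sum vanishes by coisotropy.
\end{proof}

\begin{rem}
The proof does not use that a wall has at most two sides. It also covers the branched surfaces of \cite{LS2}.
\end{rem}

\subsection{Prescribed boundary holonomies}

For completeness, we deduce the version of the theorem in which the holonomies along some of the arcs $a_v$ are fixed. The subspace $s_\w^\sharp\ann(\mf c_\w)\subseteq\mf c_\w$ is stable under $C_\w$, so it integrates to a connected normal Lie subgroup $C_\w^\perp$. Put
\[
\hat C=\prod_\w\bigl\{(c_-,c_+)\in C_\w\times C_\w;\ c_+c_-^{-1}\in C_\w^\perp\bigr\}\cong\prod_\w C_\w^\perp\rtimes C_\w .
\]
This group contains $C$ diagonally.

Let $\hat M\cong\prod_\w C_\w^\perp\times M$ be the space of flat bundles on $\hat\Sigma$, framed at all $v_\pm$, whose holonomy along each wall $\w$ lies in $C_\w^\perp$. It contains $M$ as the locus where these holonomies are trivial. The group $\hat C$ acts on $\hat M$, with $c_-$ acting at the initial end of the wall and $c_+$ at the final end. The action map $\hat C\times M\to\hat M$ is a principal $C$-bundle, so $\hat M/\hat C=M/C$.

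Choose $V_0\subseteq V$. Let $\nu:\hat M\to G^{V_0}$ be the $\hat C$-equivariant map of holonomies along the arcs $a_v$ with $v\in V_0$. Fix $y\in G^{V_0}$, with stabilizer $K\subseteq\hat C$, and put $Z=\nu^{-1}(y)$.

\begin{thm}\label{thm:constraint}
Suppose that $Z$ is a submanifold with $TZ=\ker d\nu|_Z$, and that $K$ acts regularly on $Z$. Then $Z/K$ is a Poisson manifold. If $C$ also acts regularly on $M$, then $Z/K\to M/C$ is an injective Poisson immersion, and it is an embedding whenever the orbit $\hat C\cdot y$ is embedded.
\end{thm}

The cases $V_0=V$ and $y=\mathbf 1$ give Theorems 8.A and 8.B of \cite{LS}.

\begin{proof}
The preimage of $Z$ in $\hat C\times M$ is the submanifold
\[
\tilde N=\{(c,m);\ c\cdot\nu(m)=y\},
\]
and its tangent spaces are cut out by the linearization of this equation. The closed subgroup $K$ acts on it freely and properly by left multiplication on $c$, commuting with $C$. Put $N=\tilde N/K$. Then $N/C=Z/K$, and the action of $C$ on $N$ is regular.

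The projection $(c,m)\mapsto m$ induces an injective immersion $N\to M$, because $m$ determines $c$ up to $K$, also to first order. A vector of $M$ at a point of $N$ is tangent to $N$ exactly when its image under $d\nu$ is tangent to the $\hat C$-orbit.

Let $\alpha$ be basic, and let $\alpha_\w\in\ann(\mf c_\w)$ be the components of $\rho^*\alpha$. The element
\[
\bigl(\half s_\w^\sharp\alpha_\w,\ -\half s_\w^\sharp\alpha_\w\bigr)_\w
\]
lies in the Lie algebra of $\hat C$. For either value of $\eta_v$, it acts by $\half\zeta_v$ at $v_-$ and by $-\half\zeta_v$ at $v_+$. So it moves the holonomy along $a_v$ by $-\half(\zeta_v^L+\zeta_{\sigma(v)}^R)$. Comparing with \eqref{eq:moment} shows that $\pi(\cdot,\alpha)$ is tangent to $N$. By Lemma~\ref{lem:red}, $Z/K$ is Poisson.

If $C$ acts regularly on $M$, then $N/C\to M/C$ is an injective immersion, since $N$ is a union of orbits. It is Poisson because invariant functions on $M$ can serve as the extensions in Lemma~\ref{lem:red}. Finally, if $\hat C\cdot y$ is embedded, local sections of $\hat C\to\hat C\cdot y$ give continuous local inverses to $N\to M$ on its image. Then $N$ is embedded in $M$, and hence $N/C$ is embedded in $M/C$.
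\end{proof}

\end{document}
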